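\documentclass[reprint,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,bbm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ir}{\mathfrak{I}}
\newcommand{\DR}{\Delta\mathfrak{R}}
\newcommand{\RS}{R_{\mathcal S}}
\newcommand{\RA}{R_{\mathcal A}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Information-reality complementarity beyond the monitored observable: Optimal bounds and the role of quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The information $J$ that a system gives away in an unrevealed measurement equals the increase in the reality of the measured observable [P. R. Dieguez and R. M. Angelo, Phys. Rev. A {\bf 97}, 022107 (2018)]. Of the remaining observables, that work asserts only that their reality does not decrease. Here we extend the complementarity relation to them. We prove that the reality gain averaged over all observables of the system lies between $2J/3$ and $J$, with constants that are optimal for every dimension and measurement intensity. Individual gains concentrate around this mean once $J$ is large compared with the inverse dimension. For the observables of a $d$-level subsystem correlated with an arbitrary quantum memory, we show that the least mean gain at fixed $J$ is asymptotic to $(1-\gamma)J/\ln d$, where $\gamma$ is Euler's constant. Some averaging is unavoidable: The asserted monotonicity holds for all states only when the two measurement maps commute, and a measurement of intensity $\epsilon$ can destroy an amount $\epsilon[\ln d-\ln\ln d-1+o(1)]$ of reality, but no more.
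\end{abstract}

\maketitle

\section{Introduction}

The light scattered by a grain of dust carries away a record of essentially one of its properties, the position. Yet the grain does not strike us as having one definite property among many indefinite ones. If definiteness is produced by the leakage of information, then the leakage of information about one quantity must also affect the quantities that nobody is probing.

This expectation can be made quantitative. Building on the elements of reality of Einstein, Podolsky, and Rosen \cite{EPR}, Bilobran and Angelo introduced an entropic measure of the irreality of an observable \cite{BA}. Dieguez and Angelo (DA) applied it to unrevealed measurements of arbitrary intensity, called monitorings \cite{DA}. Their central result is a complementarity relation: The monitored observable gains as much reality as the system loses information. They also argued that no other observable loses reality in the process.

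The relation has since been tested with photons \cite{Mancino}, adopted as an axiom for reality measures \cite{OA}, and carried over to several observers \cite{ODMA} and to random access codes \cite{Dieguez}. Less is known about the unmonitored observables. Rudnicki bounded their gain from above through an uncertainty relation \cite{Rudnicki}. Basso and Maziero showed that the gain may vanish, or may exceed that of the monitored observable \cite{BM}. Both works take its non-negativity from DA. The interpretation of the reality criterion has recently been questioned \cite{Schmid}, but our inequalities do not depend on it, since irreality coincides with the relative entropy of coherence \cite{BCP} and with its bipartite version \cite{Chitambar}.

To our knowledge, no bound guarantees that the unmonitored observables receive a definite share of the information flow. Our purpose is to find the best such guarantee. The closest tools come from the theory of the subentropy $Q$ \cite{JRW,Datta}, which Cheng and Hall linked to the basis-averaged coherence \cite{CH}. Recent works bound the growth of $Q$ under mixing from below, in terms of the linear entropy \cite{ZZM} or the Hilbert-Schmidt distance \cite{Patil}. Our problem calls for a bound from above in terms of the von Neumann entropy, and for a counterpart of it in the presence of a quantum memory.

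We proceed as follows. Section~\ref{prel} collects definitions and known facts. In Sec.~\ref{single} we identify the pairs of observables for which DA's monotonicity is correct and find how badly it can fail for the others. Section~\ref{global} contains the extended complementarity relation, Eq.~\eqref{main}, and Sec.~\ref{typical} shows when it also describes most individual observables. In Secs.~\ref{memory} and \ref{optimal} we derive the corresponding relation for the observables of a subsystem, Eq.~\eqref{local}, and prove that its leading constant is exact. Section~\ref{concl} is reserved for final remarks.

\section{Preliminaries}
\label{prel}

\subsection{Elements of reality}

Let $\rho$ be a state of a system $\mathcal S$ on $\mathcal{H_S}=\mathcal{H_A}\otimes\mathcal{H_B}$, with $d=\dim\mathcal{H_A}\geqslant2$ and $n=\dim\mathcal{H_S}<\infty$. We call $\mathcal B$, which may be trivial, the memory. A {\em local} observable is a nondegenerate observable on $\mathcal{H_A}$, and a {\em global} observable is a nondegenerate observable on $\mathcal{H_S}$. For an observable $O$ of either kind, with spectral projectors $O_j$, let $\Phi_O\rho=\sum_jO_j\rho O_j$, identity factors being understood. The irreality of $O$ is \cite{BA}
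\be
\Ir(O|\rho):=S(\Phi_O\rho)-S(\rho)=D(\rho\|\Phi_O\rho).
\ee
Here $S(Y)=-\Tr Y\ln Y$ and $D(Y\|Z)=\Tr Y(\ln Y-\ln Z)$, and we use these formulas for unnormalized positive operators too. We use freely the concavity of $S$, the joint convexity of $D$, and the monotonicity of $D$ under channels \cite{NC}. The binary entropy is denoted by $h$.

\subsection{Information and monitoring}

The monitoring of a local observable $A$, with projectors $A_a=\ket a\bra a$ $(a=1,\dots,d)$ and intensity $\epsilon\in(0,1]$, takes $\rho$ to
\be
\rho_\epsilon:=(1-\epsilon)\rho+\epsilon\,\Phi_A\rho .
\ee
The information $I_{\mathcal S}=\ln n-S(\rho)$ then decreases by
\be
J:=-\Delta I_{\mathcal S}=S(\rho_\epsilon)-S(\rho),
\ee
and the reality of $O$ changes by
\begin{align}
\DR_\epsilon(O)&:=\Ir(O|\rho)-\Ir(O|\rho_\epsilon)\nonumber\\
&\phantom{:}=J-S(\Phi_O\rho_\epsilon)+S(\Phi_O\rho).\label{DR}
\end{align}
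DA's complementarity relation reads $\DR_\epsilon(A)=J$. For a pure $\rho$, the flow $J$ is the entanglement created with an initially pure apparatus \cite{DA}.

It is useful to separate the dependence on $\epsilon$. The Holevo quantity
\[
\chi(\rho,\sigma):=S\big((1-\epsilon)\rho+\epsilon\sigma\big)-(1-\epsilon)S(\rho)-\epsilon S(\sigma)
\]
lies in $[0,h(\epsilon)]$ and does not increase under channels. Direct substitution gives
\be\label{Jchi}
J=\epsilon\,\Ir(A|\rho)+\chi(\rho,\Phi_A\rho)
\ee
and
\begin{multline}\label{mix}
\DR_\epsilon(O)-\epsilon\,\DR_1(O)\\
=\chi(\rho,\Phi_A\rho)-\chi(\Phi_O\rho,\Phi_O\Phi_A\rho)\geqslant0 .
\end{multline}

\subsection{Averages over observables}

Let $\langle\cdot\rangle$ denote the average over a Haar-distributed eigenbasis. We study the mean gains
\be
\RS:=\langle\DR_\epsilon(O)\rangle,\qquad \RA:=\langle\DR_\epsilon(A')\rangle,
\ee
where $O$ runs over global observables and $A'$ over local ones.

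Both have a Gaussian representation. Let $\ell_a$ be independent exponential variables of mean one, let $\theta_a$ be independent uniform phases, and define
\be
\ket u=\sum_a\sqrt{\ell_a}\,e^{i\theta_a}\ket a,\qquad \rho[u]:=\bra u\rho\ket u,
\ee
so that $\rho[u]$ acts on $\mathcal{H_B}$. The direction $\psi$ of $u$ is Haar distributed and independent of $\|u\|^2$, whose mean is $d$. Now $\langle S(\Phi_{A'}\rho)\rangle=d\,\E S(\rho[\psi])$ and $S(xY)=xS(Y)-x\ln x\,\Tr Y$. Hence $\langle S(\Phi_{A'}\rho)\rangle-\E S(\rho[u])$ does not depend on $\rho$, and
\be\label{RA}
\RA=J-\E S(\rho_\epsilon[u])+\E S(\rho[u]).
\ee
The same computation on $\mathcal{H_S}$ recovers the formula of Cheng and Hall \cite{CH} in the form
\be\label{RS}
\RS=J-Q(\rho_\epsilon)+Q(\rho).
\ee
Here the subentropy of a state with eigenvalues $\lambda_i$ appears in its known exponential representation (see, e.g., Ref.~\cite{ZZM})
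\be\label{Q}
Q=c-\E[L\ln L],\qquad L=\sum_i\lambda_i\ell_i,
\ee
with $c:=\E[\ell_1\ln\ell_1]=1-\gamma\approx0.423$. Convexity of $x\ln x$ shows that $Q$ is a concave function of the spectrum and that $0\leqslant Q\leqslant c$. If the nonzero eigenvalues are $s$ and $1-s$, then \cite{JRW}
\be\label{Q2}
Q=\frac{s^2\ln s-(1-s)^2\ln(1-s)}{1-2s}.
\ee

\subsection{Curvature of the entropy}

For $Y>0$, the derivative of the logarithm is the positive map
\[
\mathcal D_Y(X)=\int_0^\infty(Y+r)^{-1}X(Y+r)^{-1}\,dr,
\]
which satisfies $\mathcal D_Y(Y)=\mathbbm 1$. For Hermitian $X$, the Kubo-Mori metric is
\be\label{g}
g_Y(X):=\Tr X\mathcal D_Y(X)=\int_0^1\Tr X\,\Omega_{Y,t}^{-1}(X)\,dt,
\ee
where $\Omega_{Y,t}(X)=tYX+(1-t)XY$. It equals $-\partial_s^2S(Y+sX)$ at $s=0$ and does not increase under channels \cite{LR}. The last form in Eq.~\eqref{g} shows that
\be\label{order}
g_{sY}=g_Y/s,\qquad g_Y\leqslant g_Z\quad\text{if }Y\geqslant Z>0.
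\ee
We borrow from Gao and Rouz\'e \cite{GR} the idea of using these comparisons to obtain bounds that do not depend on the size of a memory.

\section{Information and the reality of unmonitored observables}

\subsection{Monitoring can decrease the reality of an incompatible observable}
\label{single}

Prepare a qubit in an eigenstate of $A'=\sigma_x$ and monitor $A=(\sigma_x+\sigma_z)/\sqrt2$. The Bloch vector moves from $(1,0,0)$ to $(1-\epsilon/2,0,\epsilon/2)$, so the irreality of $A'$ goes from zero to a positive value. That dephasing in one basis can create coherence in another is known \cite{SVZ}, but it contradicts the inequality $\DR_\epsilon(A')\geqslant0$ of Ref.~\cite{DA}. The derivation given there exchanges the couplings to two ancillas. The conjugated coupling is then treated as if it involved only one of them, whereas it acts on both.

Let us see what survives for a local observable $A'$. By continuity we may assume $\rho>0$ when proving lower bounds. Put $\omega=\Phi_{A'}\rho$ and $\sigma=\Phi_{A'}\Phi_A\rho$. Since $\Ir(A|\rho)\geqslant D(\omega\|\sigma)$, Eqs.~\eqref{DR} and \eqref{mix} yield
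\be\label{lin}
\DR_\epsilon(A')\geqslant\epsilon\,\Tr(\sigma-\omega)\ln\sigma .
\ee
(Data processing and mixing were applied to this problem in Ref.~\cite{OA}.) If $\Phi_A$ and $\Phi_{A'}$ commute, then $\sigma=\Phi_A\omega$ and the right-hand side vanishes.

Conversely, suppose that $\DR_\epsilon(A')\geqslant0$ for all states. The states $A'_j\otimes\rho_{\mathcal B}$ have zero irreality and must keep it, so each $\Phi_A(A'_j)$ is fixed by $\Phi_{A'}$. Thus $\Phi_A\Phi_{A'}=\Phi_{A'}\Phi_A\Phi_{A'}$, and taking Hilbert-Schmidt adjoints shows that the maps commute. Therefore, for each $\epsilon\in(0,1]$,
\be\label{iff}
\DR_\epsilon(A')\geqslant0\ \ \forall\rho\iff\Phi_A\Phi_{A'}=\Phi_{A'}\Phi_A .
\ee
This is the commuting-square condition familiar from generalizations of strong subadditivity \cite{GJL}. It covers commuting observables and mutually unbiased ones.

To bound the loss in general, write $\sigma=\sum_jA'_j\otimes\sigma_j$. The duality theorem of minimum-error discrimination \cite{YKL} provides a measurement $\{N_j\}$ and an operator $T$ on $\mathcal{H_B}$ such that $T\geqslant\sigma_j$ for all $j$ and
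\[
\Tr T=\sum_j\Tr N_j\sigma_j=:x .
\]
The logarithm is operator monotone, and $\omega$ and $\sigma$ have the same marginal on $\mathcal B$. Hence $\Tr\omega\ln\sigma\leqslant\Tr\sigma\ln(\mathbbm 1\otimes T)$, and
\begin{align*}
\Tr(\sigma-\omega)\ln\sigma&\geqslant D(\sigma\|\mathbbm 1\otimes T)\\
&\geqslant-(1-x)\ln\frac{(d-1)x}{1-x}.
\end{align*}
In the second line we applied the binary test $\sum_jA'_j\otimes N_j$, which maps $\sigma$ to $(x,1-x)$ and $\mathbbm 1\otimes T$ to $(x,(d-1)x)$. Let $w>0$ be the solution of
\be
we^{w+1}=d-1 .
\ee
The last logarithm equals $w+1+\ln[wx/(1-x)]$, which is at most $w/(1-x)$ because $\ln y\leqslant y-1$. We conclude that, for every state and memory,
\be\label{worst}
\DR_\epsilon(A')\geqslant-\epsilon w .
\ee

This bound is nearly attained. Let $\ket{a'_0},\dots,\ket{a'_{d-1}}$ be the eigenvectors of $A'$ and set $k=\lceil w\rceil\leqslant d-1$. Let $\Pi$ project onto the span of $\ket{a'_0}$ and of $k$ vectors of the Fourier basis built on $\ket{a'_1},\dots,\ket{a'_{d-1}}$. Then $\bra{a'_j}\Pi\ket{a'_j}=k/(d-1)$ for $j\geqslant1$. Choose $k+1$ eigenvectors of $A$ that span the range of $\Pi$ and have equal overlaps with $\ket{a'_0}$. For $\rho=A'_0$ we get $\rho_\epsilon=(1-\epsilon)A'_0+\epsilon\Pi/(k+1)$, and so
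\[
-\frac{\DR_\epsilon(A')}{\epsilon}=\frac k{k+1}\ln\frac{d-1}k\geqslant w-\frac{(k-w)^2}{w(k+1)},
\]
where we used $\ln(k/w)\leqslant k/w-1$. This is our first result: The largest loss of reality lies between $\epsilon(w-w^{-2})$ and $\epsilon w$. Since $w=\ln d-\ln\ln d-1+o(1)$, a projective measurement can take a real observable to an irreality that is maximal to leading order. A positive bound on the gain must therefore refer to the observables collectively.

\subsection{Complementarity for the mean reality}
\label{global}

By Eq.~\eqref{RS}, we have to compare the growth of $Q$ with that of $S$. We do so through their curvatures. Take a spectrum with all $\lambda_i>0$ and vary it along the line $\lambda_i(1+tf_i)$, where $\sum_i\lambda_if_i=0$. With primes denoting derivatives at $t=0$,
\be\label{S2}
-S''=\sum_i\lambda_if_i^2=\sum_{i<j}\lambda_i\lambda_j(f_i-f_j)^2,
\ee
while Eq.~\eqref{Q} gives $-Q''=\E[(\sum_i\lambda_i\ell_if_i)^2/L]$. Lagrange's identity reads
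\[
L\sum_i\lambda_i\ell_if_i^2-\Big(\sum_i\lambda_i\ell_if_i\Big)^2=\sum_{i<j}\lambda_i\lambda_j\ell_i\ell_j(f_i-f_j)^2 .
\]
Dividing it by $L$ and taking the expectation, we find
\be\label{SQ2}
-(S-Q)''=\sum_{i<j}\lambda_i\lambda_j(f_i-f_j)^2\;\E\frac{\ell_i\ell_j}L .
\ee

Fix $i\neq j$ and write $\ell_i=zv$ and $\ell_j=z(1-v)$. The sum $z$ has mean $2$, and $v$ is uniform on $[0,1]$ and independent of $z$. It follows that
\be
\E\frac{\ell_i\ell_j}z=\frac13,\qquad \E\frac{\ell_i\ell_j\ell_k}{z^2}=\frac16\quad\text{for every }k .
\ee
Indeed, the second expectation is $\E[v(1-v)]$ if $k\notin\{i,j\}$ and $2\,\E[v^2(1-v)]$ otherwise. From $(z-2L)^2\geqslant0$ we have $1/L\geqslant4/z-4L/z^2$, whence
\be\label{twothirds}
\E\frac{\ell_i\ell_j}L\geqslant\frac43-\frac46\sum_k\lambda_k=\frac23 .
\ee
Equations \eqref{S2}, \eqref{SQ2}, and \eqref{twothirds} give $(S-3Q)''\leqslant0$. By continuity, $S-3Q$ is concave on the whole probability simplex.

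Monitoring is a unital channel, so the spectrum of $\rho_\epsilon$ is a convex combination of permutations of the spectrum of $\rho$ \cite{Bhatia}. The symmetric concave functions $Q$ and $S-3Q$ therefore cannot decrease, which means that $0\leqslant Q(\rho_\epsilon)-Q(\rho)\leqslant J/3$. Returning to Eq.~\eqref{RS}, we obtain our main result,
\be\label{main}
\tfrac23\,J\leqslant\RS\leqslant J .
\ee
Each unit of information that leaves the system raises the mean reality of its observables by at least two thirds of a unit, whatever the state, the dimension, and the intensity. For pure states, the entanglement with the apparatus thus fixes the mean gain to within a factor $3/2$. The known range $0\leqslant Q\leqslant c$ gives the further estimate $\RS\geqslant J-c$, which is better for $J>3c$ but void for the small flows of weak monitoring. Only unitality was used, so Eq.~\eqref{main} also holds for any sequence of monitorings of different observables.

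Both constants are optimal for every $d$, $n$, and $\epsilon$. Take $\mathcal B$ in a pure state and $\mathcal A$ supported on two eigenvectors of $A$, which we regard as the poles of a Bloch sphere. An equatorial Bloch vector of length $x$ shrinks to length $(1-\epsilon)x$. By Eq.~\eqref{Q2},
\[
S=\ln2-\frac{x^2}2+O(x^4),\quad Q=\ln2-\frac12-\frac{x^2}6+O(x^4),
\]
so $\RS/J\to2/3$ as $x\to0$. If instead $\rho$ is pure and approaches a pole, the smaller eigenvalue $s$ of $\rho_\epsilon$ tends to zero. Then $Q\sim s$ and $S\sim s\ln(1/s)$, so $\RS/J\to1$.

We note a by-product. The ordered spectrum of a mixture is majorized by the mixture of the ordered spectra \cite{Bhatia}, so $S-3Q$ is concave on density operators as well. The quantity $Q(\sum_ip_i\rho_i)-\sum_ip_iQ(\rho_i)$ is the information extracted from an ensemble by a measurement in a random basis \cite{JRW,Datta}. It is therefore never more than one third of the Holevo bound.

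\subsection{Monitoring increases the reality of most observables}
\label{typical}

We now estimate the fluctuations of $f(U)=\DR_\epsilon(UOU^\dagger)$ over $U\in\mathrm U(n)$, again assuming $\rho>0$ without loss of generality. For the Hilbert-Schmidt metric, the Laplacian of $\mathrm U(n)$ has eigenvalues $\sum_ik_i^2+\sum_{i<j}(k_i-k_j)$, labeled by integers $k_1\geqslant\dots\geqslant k_n$ \cite{Faraut}. As $f$ ignores the global phase of $U$, only labels with $\sum_ik_i=0$ occur, and their nonzero eigenvalues are at least $2+2(n-1)$. Hence
\be\label{poincare}
\operatorname{Var}f\leqslant\frac1{2n}\big\langle\|\nabla f\|_2^2\big\rangle .
\ee
Let $X=\Phi_A\rho-\rho$, so that $\rho_t=\rho+tX$. Put $p_j=\Tr\rho_tO_j$ and $\Lambda_t=\sum_j\ln(np_j)O_j$. Under rotations of $O$, the gradient of $S(\Phi_O\rho_t)$ is $i[\rho_t,\Lambda_t]$. Therefore
\be\label{grad}
\|\nabla f\|_2\leqslant\int_0^\epsilon\Big(\|[X,\Lambda_t]\|_2+\|[\rho_t,\dot\Lambda_t]\|_2\Big)dt .
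\ee
Both terms can be tied to $J$. The function $S(\rho_t)$ is concave and has zero slope at $t=1$, so its slope at $t=\epsilon$ is non-negative. Integration by parts then gives
\be\label{parts}
\int_0^\epsilon t\,g_{\rho_t}(X)\,dt=D(\rho\|\rho_\epsilon)=J-\epsilon\,\partial_\epsilon S(\rho_\epsilon)\leqslant J .
\ee

For the first term of Eq.~\eqref{grad}, let $\psi$ be a Haar vector and $y=n\bra\psi\rho_t\ket\psi$. We have $\E(n\bra\psi X^2\ket\psi)^2\leqslant2\|X\|_2^4$, and so, by the Cauchy-Schwarz inequality,
\[
\big\langle\|[X,\Lambda_t]\|_2^2\big\rangle\leqslant4\langle\Tr X^2\Lambda_t^2\rangle\leqslant4\|X\|_2^2\sqrt{2\,\E\ln^4y}.
\]
The function $[\max(0,-\ln y)]^4$ is convex, so its mean is largest for a pure state. In that case $y$ has density at most one, and the mean is at most $\int_0^1\ln^4y\,dy=24$. For $y\geqslant1$ we have $\ln^4y\leqslant(4/e)^4y\leqslant5y$. Thus $\E\ln^4y\leqslant29$. Since $X$ is traceless, Pinsker's inequality and Eq.~\eqref{parts} give $\epsilon^2\|X\|_2^2\leqslant\frac12\|\rho-\rho_\epsilon\|_1^2\leqslant J$. The integral of the first term therefore has root mean square at most $2\cdot58^{1/4}\sqrt J$.

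For the second term, $\rho_t^2\leqslant\rho_t$ and the monotonicity of $g$ under $\Phi_O$ imply
\[
\|[\rho_t,\dot\Lambda_t]\|_2^2\leqslant2\Tr\rho_t^2\dot\Lambda_t^2\leqslant2\sum_j\frac{\dot p_j^2}{p_j}\leqslant2g_{\rho_t}(X).
\]
The operator $\rho_t/t$ decreases with $t$, so $t\,g_{\rho_t}(X)$ is nondecreasing by Eq.~\eqref{order}. Chebyshev's integral inequality, followed by the Cauchy-Schwarz inequality and Eq.~\eqref{parts}, yields
\[
\int_0^\epsilon\!\sqrt{g_{\rho_t}(X)}\,dt\leqslant\frac1\epsilon\int_0^\epsilon\!\frac{dt}{\sqrt t}\int_0^\epsilon\!\sqrt{t\,g_{\rho_t}(X)}\,dt\leqslant2\sqrt J .
\]
Since $(2\cdot58^{1/4}+2\sqrt2)^2<70$, Eq.~\eqref{poincare} gives $\operatorname{Var}f\leqslant35J/n$. Together with Eq.~\eqref{main}, this shows that for $J>0$ and any $\delta>0$,
\be\label{most}
\Pr\Big[\DR_\epsilon(O)\leqslant\big(\tfrac23-\delta\big)J\Big]\leqslant\frac{35}{\delta^2nJ}.
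\ee
Observables that lose reality are thus rare as soon as $J\gg1/n$. For a system of many particles this threshold is exponentially small.

\subsection{Complementarity in the presence of a quantum memory}
\label{memory}

We turn to the local observables. The quantity $\E S(\rho[u])$ is concave in $\rho$ and invariant under unitaries on $\mathcal A$, and monitoring is a mixture of such unitaries. Equation~\eqref{RA} therefore gives $\RA\leqslant J$. The opposite direction takes more work, because $\RA$ is no longer a function of the spectra. We shall construct a function $P$ that bounds $\RA$ from below and $J$ from above.

Purify $\rho$ by a state $\ket\Psi$ of $\mathcal{SE}$ whose marginal $\tau$ on $\mathcal E$ is invertible. Let $\tau_a=\Tr_{\mathcal S}(A_a\ket\Psi\bra\Psi)$ and $\bar\tau_a=\tau-\tau_a$. For positive weights $\ell=(\ell_a)$, put $\rho^\ell=\sum_{a,b}\sqrt{\ell_a\ell_b}\,A_a\rho A_b$. The Schmidt decomposition gives
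\begin{align}
F(\ell)&:=D(\rho^\ell\|\Phi_A\rho^\ell)\nonumber\\
&\phantom{:}=\sum_aS(\ell_a\tau_a)-S\Big(\sum_a\ell_a\tau_a\Big).\label{F}
\end{align}
At $\ell=\mathbf 1=(1,\dots,1)$ this is the expression of $\Ir(A|\rho)$ as a conditional entropy \cite{Coles}. Being equal to $-\sum_aD(\ell_a\tau_a\|\sum_b\ell_b\tau_b)$, the function $F$ is concave.

With $\ket\theta=\sum_ae^{i\theta_a}\ket a$ we have $\rho[u]=\bra\theta\rho^\ell\ket\theta$, and its average over the phases is $(\Phi_A\rho)[u]$. Hence
\begin{multline*}
S\big((\Phi_A\rho)[u]\big)-\E_\theta S(\rho[u])\\
=\E_\theta D\big(\rho[u]\,\big\|\,(\Phi_A\rho)[u]\big)\leqslant F(\ell).
\end{multline*}
The inequality is data processing for the measurement in the basis $\{Z^k\ket\theta/\sqrt d\}_{k=1}^d$, with $Z=\sum_ae^{2\pi ia/d}A_a$, averaged over $\theta$. Equations \eqref{mix} and \eqref{RA} now reduce the problem to a Jensen gap:
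\be\label{gap}
\RA\geqslant\epsilon\,[F(\mathbf 1)-\E F(\ell)]\geqslant0 .
\ee

For $v>0$ we define
\be
P_a(v):=\Tr\tau_a-g_{\tau_a+v\bar\tau_a}(\tau_a),\qquad P:=\sum_aP_a .
\ee
To see how $P$ behaves, consider the superoperator $\mathcal Y=\Omega_{\tau,t}^{-1/2}\Omega_{\tau_a,t}\Omega_{\tau,t}^{-1/2}$, whose spectrum lies in $[0,1]$, and the Hilbert-Schmidt unit vector $\xi=\Omega_{\tau,t}^{1/2}(\mathbbm 1)$. They satisfy $\tau_a=\Omega_{\tau,t}^{1/2}\mathcal Y\xi$ and $\Tr\tau_a=\Tr\xi^\dagger\mathcal Y(\xi)$. Let $\nu_a$ be the spectral probability measure of $\mathcal Y$ in $\xi$, averaged over $t\in[0,1]$. Equation~\eqref{g} then gives
\be
P_a(v)=\int_0^1\frac{v\,y(1-y)}{y+v(1-y)}\,d\nu_a(y).
\ee
We read off four properties: $P$ is non-negative and nondecreasing, $P(v)/v$ is nonincreasing, $P(v)/v\leqslant d$, and $P(1/s)$ is convex in $s$.

We first bound the gap \eqref{gap} by $P$. Fix $\alpha\in(0,c)$ and move the weights away from zero by setting $m_a=\alpha+(1-\alpha)\ell_a$. Concavity gives $\E F(m)\geqslant\E F(\ell)$. Regard $F$ as a function of its $a$th argument $s$, the others being fixed at values $x_b\geqslant\alpha$. Then $B=\sum_{b\neq a}x_b\tau_b\geqslant\alpha\bar\tau_a$, and Eqs.~\eqref{order} and \eqref{F} imply
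\be\label{curv}
-\partial_s^2F=\frac{\Tr\tau_a}s-g_{s\tau_a+B}(\tau_a)\geqslant\frac{P_a(\alpha/s)}s .
\ee
Because $\E m_a=1$, Taylor's formula takes the form $\E\phi(m_a)-\phi(1)=\int_0^\infty K(s)\phi''(s)\,ds$, where $K(s)=\E(m_a-s)_+-(1-s)_+\geqslant0$. We replace the entries of $\mathbf 1$ by the independent variables $m_a$ one at a time and apply Eq.~\eqref{curv} at each step. This gives
\be
F(\mathbf 1)-\E F(m)\geqslant\int_0^\infty\frac{K(s)}sP\Big(\frac\alpha s\Big)ds\geqslant\kappa P\Big(\frac\alpha{\bar s}\Big),
\ee
where the last step is Jensen's inequality, with $\kappa=\int K\,ds/s$ and $\bar s=\kappa^{-1}\int K\,ds$.

These constants are easily estimated. The tangent to $x\ln x$ at $\ell_a$, together with $\E\ln\ell_a=-\gamma$, gives
\[
\kappa=\E[m_a\ln m_a]\geqslant c+\alpha\,\E[(1-\ell_a)(1+\ln\ell_a)]=c-\alpha .
\]
The choices $\phi=s^2/2$ and $\phi=s^3/6$ give $\int K\,ds=(1-\alpha)^2/2$ and $\int sK\,ds=(1-\alpha)^2/2+(1-\alpha)^3/3$. By the Cauchy-Schwarz inequality, $\bar s\leqslant\int sK\,ds/\int K\,ds\leqslant5/3$. Altogether,
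\be\label{lower}
\RA\geqslant(c-\alpha)\,\epsilon P(\beta),\qquad\beta:=3\alpha/5 .
\ee

We next bound the two terms of Eq.~\eqref{Jchi} by $P$. Let $\delta\in(0,1/e]$ and $\mu=\ln(1/\delta)\geqslant1$. Since $\mathcal D_Y(Y)=\mathbbm 1$, the derivative of $\Tr\tau_a\ln(\tau_a+v\bar\tau_a)$ with respect to $v$ is $P_a(v)/v$. Therefore
\be\label{up1}
\Ir(A|\rho)=\int_0^1\frac{P(v)}v\,dv\leqslant\delta+P(\beta)\Big(\ln d+\mu+\frac1\beta\Big).
\ee
Here we used $P(v)/v\leqslant d$ for $v\leqslant\delta/d$ and $P(v)\leqslant(1+v/\beta)P(\beta)$ elsewhere.

For the Holevo term we use the operators $M_a=\mathcal D_\tau(\tau_a)$, which form a measurement on $\mathcal E$ \cite{BT}. The vectors
\[
\ket{\Psi_0}=\sum_a\sqrt{M_a}\ket\Psi\otimes\ket a,\qquad\ket{\Psi_1}=\sum_aA_a\ket\Psi\otimes\ket a
\]
purify $\rho$ and $\Phi_A\rho$, respectively. Their overlap is $\sum_a\Tr\tau_a\sqrt{M_a}\geqslant\sum_a\Tr\tau_aM_a=1-P(1)$. Hence $x:=\epsilon(1-|\langle\Psi_0|\Psi_1\rangle|^2)\leqslant2\epsilon P(\beta)/\beta$. By data processing, $\chi(\rho,\Phi_A\rho)$ is at most the entropy of the mixture of these vectors with weights $1-\epsilon$ and $\epsilon$. That mixture lives in two dimensions and has weight $x$ orthogonal to $\ket{\Psi_0}$, so
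\be\label{up2}
\chi(\rho,\Phi_A\rho)\leqslant h(x)\leqslant\mu x+\delta\leqslant\frac{2\mu}\beta\,\epsilon P(\beta)+\delta .
\ee
The middle step is Gibbs' inequality relative to the distribution $(\delta,1)/(1+\delta)$.

Combining Eqs.~\eqref{Jchi} and \eqref{lower}--\eqref{up2}, we get
\[
J\leqslant2\delta+\frac{\RA}{c-\alpha}\Big(\ln d+\mu+\frac{5\mu}\alpha\Big).
\]
If $\RA=0$, letting $\delta\to0$ shows that $J=0$. Otherwise we choose $\mu=\ln(e+1/\RA)$, so that $\delta\leqslant\RA$. Since $\alpha<c<1/2$, it follows that $(c-\alpha)J/\RA\leqslant\ln d+6\mu/\alpha$. Writing $\alpha=c\zeta$ and using $6/c<16$, we find
\[
\frac{cJ}{\RA}\leqslant\frac{\ln d+16\mu}{1-\zeta}+\frac{16\mu}\zeta .
\]
The minimum over $\zeta\in(0,1)$ is $(\sqrt{\ln d+16\mu}+4\sqrt\mu)^2\leqslant(\sqrt{\ln d}+8\sqrt\mu)^2$. We have thus proved the local complementarity relation
\be\label{local}
\RA\leqslant J\leqslant\frac{\RA}{1-\gamma}\left[\sqrt{\ln d}+8\sqrt{\ln\Big(e+\frac1{\RA}\Big)}\,\right]^2,
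\ee
whose right-hand side is read as zero when $\RA=0$. It holds for every state and involves neither $\epsilon$ nor the dimension of the memory. In particular, any nonzero flow of information strictly increases the mean reality of the local observables.

\subsection{Optimality of the local relation}
\label{optimal}

Neither logarithm in Eq.~\eqref{local} can be removed. Consider the pure state $\sum_a\sqrt{p_a}\ket a\ket a$. The operator $\rho[u]$ has the single nonzero eigenvalue $\sum_ap_a\ell_a$, whereas $(\Phi_A\rho)[u]$ has eigenvalues $p_a\ell_a$. For $\epsilon=1$, Eqs.~\eqref{RA} and \eqref{Q} then give $\RA=Q(p)$. For general $\epsilon$,
\be
\epsilon Q(p)\leqslant\RA\leqslant Q(p),\qquad J\geqslant-\epsilon\sum_ap_a\ln p_a .
\ee
The lower bounds are Eqs.~\eqref{mix} and \eqref{Jchi}. The upper bound holds because, by Eq.~\eqref{gap}, completing the measurement cannot reduce the mean reality.

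Take first $p=(1-s,s,0,\dots,0)$ with $s\to0$. Then $Q\sim s$ and
\be
\liminf_{s\to0}\frac J{\RA\ln(1/\RA)}\geqslant\epsilon .
\ee
At fixed $d$ and $\epsilon$, Eq.~\eqref{local} therefore has the correct order for small flows. A single qubit of memory already rules out any bound $\RA\geqslant bJ$ with a constant $b>0$.

Take next $p_a=1/d$, so that $J\geqslant\epsilon\ln d$. The test $\sum_jA'_j\otimes A_j'^{\,T}$ accepts $\Phi_{A'}\rho$ with certainty. It accepts $\Phi_{A'}\Phi_A\rho$ with probability $q=d^{-1}\sum_{a,j}|\langle a|a'_j\rangle|^4$, whose Haar average is $2/(d+1)$. By Fano's inequality, the Holevo quantity of these two states is at least $h(\epsilon)-h(\epsilon q)$. Averaging the identity \eqref{mix} and using the concavity of $h$, we obtain
\be
\RA\leqslant\epsilon c+h\Big(\frac{2\epsilon}{d+1}\Big).
\ee
Thus $\RA/J\leqslant[c+o(1)]/\ln d$ as $d\to\infty$. Now mix this state with a state of reality for $A$, recording the alternative in an additional bit of the memory. Both $J$ and $\RA$ are multiplied by the mixing weight, so any prescribed flow is reached, with the same ratio, once $d$ is large enough.

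Conversely, the right-hand side of Eq.~\eqref{local} increases with $\RA$ and tends to $b/c$ when $\RA=b/\ln d$. For every fixed $\epsilon\in(0,1]$ and $J>0$, we conclude that
\be\label{limit}
\inf\RA=[1-\gamma+o(1)]\,\frac J{\ln d}\qquad(d\to\infty),
\ee
where the infimum runs over all memories and all states with information flow $J$. Without a memory $\RA=\RS$, and Eq.~\eqref{main} keeps the gain above $2J/3$.

\section{Concluding remarks}
\label{concl}

DA's relation accounts for the reality of the one observable that an apparatus monitors. We have shown that the same flow of information governs the other observables as well. Their mean gain is at least two thirds of the flow, and most of them stay close to the mean when $nJ$ is large. If attention is confined to a subsystem, a quantum memory can suppress the mean gain, but only by a logarithmic factor, whose leading coefficient is given exactly by Eq.~\eqref{limit}. These statements replace the claim that every observable gains reality, which is valid for all states precisely under the condition \eqref{iff} and otherwise gives way to the bound \eqref{worst}.

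The numerical factors $35$ and $8$ in Eqs.~\eqref{most} and \eqref{local} have not been optimized, and we have not determined the exact minimum of $\RA$ at finite $d$. It also remains open whether Eq.~\eqref{local} extends, as Eq.~\eqref{main} does, to all unital dynamics.

\end{document}
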